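\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\operatorname{E}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\title{Adaptive Estimation in Linear Mixed Models without Rate Restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the regression coefficients of a linear mixed model can be estimated efficiently without knowing the distributions of the random effects and errors. The benchmark is the generalised least squares variance with each variance component replaced by the reciprocal of a Fisher information. With known distributions, it is attainable if and only if a weighted mean of leverages tends to zero. We construct a single estimator which attains it with unknown distributions for every slope satisfying this condition, provided the mean leverage of each random factor tends to zero. The factors may be nested or crossed, and the leverages may vanish arbitrarily slowly. The distributions need only finite Fisher information and finite fourth moments. For nested error regression, this gives efficient estimators with no relation between the number of clusters and their sizes. For ordinary regression with non-normal errors, it shows that Huber's leverage condition is necessary and sufficient for adaptive estimation of all slopes.
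\end{abstract}

\section{Introduction}

Linear mixed models are nearly always fitted by methods derived under normality, and much of their asymptotic theory explains why these methods remain valid without it. Jiang (1996) treated maximum likelihood and restricted maximum likelihood (REML) in a general class of models. For nested error regression, Lyu and Welsh (2022) obtained explicit limit distributions when the number of clusters and the cluster sizes diverge at unrelated rates. Related results now exist for crossed designs (Lyu, Sisson and Welsh, 2024; Jiang, Wand and Ghosh, 2024) and generalized linear mixed models (Gao, Mo and Lyu, 2026). A valid estimator can still be very inefficient. Lyu and Welsh named more general models, other estimators and growing numbers of covariates as problems for future work. We take these three together and ask whether the \emph{best} possible precision can also be achieved without distributional knowledge and without rate restrictions.

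Suppose that the response vector $y\in\mathbb R^n$ satisfies
\begin{equation}\label{model}
y=X\beta+Z_0u^{(0)}+\cdots+Z_Ku^{(K)}=X\beta+Zu .
\end{equation}
Here $X$ is a known $n\times p$ matrix of rank $p$, $Z_k$ is a known $n\times N_k$ matrix, and $Z_0$ is the identity, so that $u^{(0)}$ contains the errors. The elements of $u$ are independent, and those of $u^{(k)}$ have an unknown density $f_k$ with mean zero, variance $\sigma_k^2$ and Fisher information for location $I_k$. Ordinary regression is the case $K=0$. Nested error regression has $K=1$, with $Z_1$ the matrix of cluster indicators.

The covariance matrix of the generalised least squares estimator is a function of $\sigma_0^2,\ldots,\sigma_K^2$. We show that, for slopes, each $\sigma_k^2$ in this function can be replaced by $1/I_k$, which is smaller unless $f_k$ is normal. The design conditions say only that best linear unbiased predictors (BLUPs) of the elements of $u$ are consistent on average. A finite sample lower bound shows that no estimator does better, and that consistent prediction of the relevant effects is necessary even when the densities are known.

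Adaptive estimation for independent observations and fixed $p$ goes back to Stein (1956), Stone (1975) and Bickel (1982). Park and Simar (1994) studied panels with normal errors and an unknown distribution of effects. For growing $p$, Huber (1973) showed that all least squares contrasts are asymptotically normal if the largest leverage $h_{\max}$ tends to zero. He needed $p^2h_{\max}\to0$ for M-estimators and pointed out their bias under asymmetric errors. Later work includes Portnoy (1985), Welsh (1989) and Mammen (1989), whose expansion for general designs requires $h_{\max}n^{1/3}(\log n)^{2/3}\to0$. Results with $p$ proportional to $n$ (Bean et al., 2013; Lei, Bickel and El Karoui, 2018) concern convex losses and designs which are random or satisfy conditions verified for random matrices. Recent bias corrections for panels (Bonhomme, Jochmans and Weidner, 2026; Beyhum et al., 2026) assume a known conditional likelihood and leave a bias which limits the number of clusters in terms of their size. We know of no earlier adaptive estimator under $h_{\max}\to0$ alone, even for $K=0$.

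The obstacle is already visible in a comparison of $g/2$ clusters of size $m$ with $g/2$ clusters of size $2m$. The expectation of a smooth nonlinear function of a cluster mean generally differs between the two groups by a term of order $1/m$. This is a bias of order $g^{1/2}/m$ standard errors, and correcting finitely many terms only changes the power of $m$. We avoid expansions of the bias. The characteristic function of a linear predictor of $u_j$ is an exact product of the unknown characteristic functions, and we show that the resulting equations define a contraction whose solution is accurate enough for every design under consideration.

Several ingredients are borrowed. Improving least squares with nonlinear functions of residuals follows Newey (1988) and Im and Schmidt (2008). The efficiency of trigonometric moments is due to Feuerverger and McDunnough (1981). Horowitz and Markatou (1996) and Hall and Yao (2003) recovered characteristic functions in one-way models. The benchmark variance is a form of Stam's information inequality (Zamir, 1998).

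Section~\ref{sec:res} defines the estimator and states the conditions and results. Section~\ref{sec:disc} discusses them and Section~\ref{sec:proof} contains the proofs. Calculations for particular designs are in the Appendix.

\section{Results}\label{sec:res}

Limits are taken along an arbitrary sequence of designs $(X,Z)$ and nonzero vectors $c\in\mathbb R^p$, and the target is $c^T\beta$. Let $G_k$ be the set of positions in $u$ occupied by $u^{(k)}$, and write $k(j)=k$ for $j\in G_k$. Let $\rho_k=-f_k'/f_k$, so that $I_k=\int\rho_k^2f_k$, and let $\varphi_k$ be the characteristic function of $f_k$. For a vector $\kappa=(\kappa_0,\ldots,\kappa_K)$ with positive entries, put
\[
V(\kappa)=\sum_{k=0}^K\kappa_kZ_kZ_k^T,\qquad A(\kappa)=\{X^TV(\kappa)^{-1}X\}^{-1}X^TV(\kappa)^{-1}.
\]
With $\kappa^*=(1/I_0,\ldots,1/I_K)$, define the weights and the benchmark variance
\[
a=Z^TA(\kappa^*)^Tc,\qquad v=c^T\{X^TV(\kappa^*)^{-1}X\}^{-1}c=\sum_j a_j^2/I_{k(j)} .
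\]
We call an estimator $\hat\theta$ of $c^T\beta$ \emph{efficient} if $(\hat\theta-c^T\beta)/v^{1/2}\xrightarrow{D}N(0,1)$ uniformly in $\beta\in\mathbb R^p$.

Let $H$ be the orthogonal projector onto $\{x:Zx\in\col(X)\}$ and let $M$ be the complementary projector, whose range is $\{Z^Tw:X^Tw=0\}$. The vector
\[
Mu=Z^TV(\mathbf 1)^{-1}\{y-XA(\mathbf 1)y\}
\]
is observable. It is the BLUP of $u$ computed with unit variance components. We call $h_j=H_{jj}$ the \emph{leverage} of $u_j$. It is the usual leverage when $K=0$, and in general the mean squared error of $(Mu)_j$ is of exact order $h_j$. Two averages matter:
\[
\bar h=\max_k\frac1{N_k}\sum_{j\in G_k}h_j,\qquad
\ell=\frac1{|a|^2}\sum_{k:\,f_k\text{ not normal}}\ \sum_{j\in G_k}a_j^2h_j .
\]
Both are at most $h_{\max}=\max_jh_j$.

We now define the estimator. For $q\ge1$, put $\omega_q=2^q$ and $\eps_q=\exp(-\omega_q)$. Let $L$ be the largest $q$ with $\eps_q^2\ge\bar h$, and write $\omega=\omega_L$ and $\eps=\eps_L$. Under Condition A below, $L$ is finite and tends to infinity, so we may assume $L\ge3$. Let $q(j)$ be the largest $q\le L$ with $h_j\le\eps_q$, and set $q(j)=0$ if there is none. Let $G_k^\circ=\{j\in G_k:h_j\le\eps\}$ and $n_k=|G_k^\circ|$. When $h_j\le\eps_1$, the rescaled predictor is
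\[
r_j=\frac{(Mu)_j}{1-h_j}=u_j+\delta_j,\qquad \delta_j=\sum_l d_{jl}u_l,
\]
where $d_{jj}=0$ and $d_{jl}=-H_{jl}/(1-h_j)$ for $l\ne j$. Note that $|d_{jl}|\le1$. For functions $\chi=(\chi_0,\ldots,\chi_K)$, put $P_j(t;\chi)=\prod_l\chi_{k(l)}(td_{jl})$. Independence gives the exact identity
\begin{equation}\label{cf}
\E e^{\ii tr_j}=\varphi_{k(j)}(t)P_j(t;\varphi).
\end{equation}

\medskip\noindent\emph{Step 1: characteristic functions.}
Let $\Delta_t=\{z\in\mathbb C:|z|\le1,\ |z-1|\le\omega t^2\}$ and let $\Pi_t$ be the nearest point map onto this convex set. Let $\mathcal C$ be the set of all $\chi$ on $[-\omega,\omega]$ with $\chi_k(t)\in\Delta_t$ for every $k$ and $t$. Define
\[
\Phi_k(t;\chi)=\frac1{n_k}\sum_{j\in G_k^\circ}\big[e^{\ii tr_j}-\ii tr_j+\chi_k(t)\{1-P_j(t;\chi)\}\big],
\]
so that $\E\Phi_k(t;\varphi)=\varphi_k(t)$. By Lemma~\ref{lem:fix}, the equations $\chi_k(t)=\Pi_t\Phi_k(t;\chi)$ have a unique solution $\hat\chi\in\mathcal C$, which can be found by iteration. Put $\hat\varphi_k(t)=\Phi_k(t;\hat\chi)$.

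\medskip\noindent\emph{Step 2: control variates.}
For $j\in G_k$ with $q(j)\ge1$, let
\[
\hat z_j(t)=e^{\ii tr_j}-\hat\varphi_k(t)\{P_j(t;\hat\chi)+\ii tr_j\}.
\]
Let $\hat z_j^{(q)}$ be the vector of real and imaginary parts of $\hat z_j(t)$ for $t\in\mathcal T_q=\{1/\omega_q,2/\omega_q,\ldots,\omega_q\}$. For $1\le q\le L$, let $\hat\gamma_{kq}$ minimise
\[
\frac1{n_k}\sum_{j\in G_k^\circ}(r_j-\gamma^T\hat z_j^{(q)})^2+|\gamma|^2/\omega_q .
\]
Put $s_j=\hat\gamma_{kq}^T\hat z_j^{(q)}$ with $k=k(j)$ and $q=q(j)$, and put $s_j=0$ if $q(j)=0$.

\medskip\noindent\emph{Step 3: generalised least squares.}
Let $\tilde\kappa_k=n_k^{-1}\sum_{j\in G_k^\circ}(r_j-s_j)^2$ and round it to $\hat\kappa_k=(\lfloor\omega\tilde\kappa_k\rfloor+1)/\omega$. Then set
\[
\hat\beta=A(\hat\kappa)(y-Zs),\qquad \hat v=c^T\{X^TV(\hat\kappa)^{-1}X\}^{-1}c .
\]
The estimator $\hat\beta$ is a function of $(y,X,Z)$ alone, and the distribution of $\hat\beta-\beta$ does not depend on $\beta$. The purpose of subtracting $Zs$ is to replace each $u_j$ by $\rho_k(u_j)/I_k$, which has variance $1/I_k$.

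\medskip\noindent\textbf{Condition A}
\begin{enumerate}
\item Model (\ref{model}) holds, with $K$ and $f_0,\ldots,f_K$ fixed along the sequence. Each $f_k$ is absolutely continuous, has a finite fourth moment and has $I_k<\infty$.
\item For each $k$ there is a vector $b_k$ with $Z_k\mathbf 1=Xb_k$.
\item $\bar h\to0$.
\end{enumerate}
For random intercepts, A2 says that the model contains a fixed intercept. We call $c^T\beta$ a \emph{slope} if $c^Tb_k=0$ for all $k$, that is, if its meaning does not depend on how the densities are centred. When $K=0$, A3 is $p/n\to0$. We assume neither symmetry nor log-concavity.

\begin{theorem}\label{thm1}
Suppose Condition A holds and $\ell\to0$. With $\bar a_k=N_k^{-1}\sum_{j\in G_k}a_j=c^Tb_k/N_k$,
\begin{equation}\label{rep}
c^T(\hat\beta-\beta)=\sum_{k=0}^K\sum_{j\in G_k}\Big\{(a_j-\bar a_k)\frac{\rho_k(u_j)}{I_k}+\bar a_ku_j\Big\}+o_p(v^{1/2}),
\end{equation}
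and $c^T(\hat\beta-\beta)$ is asymptotically normal with mean zero and variance
\begin{equation}\label{avar}
v+\sum_{k=0}^K(\sigma_k^2-1/I_k)(c^Tb_k)^2/N_k .
\end{equation}
In particular, if $c^T\beta$ is a slope, then $c^T\hat\beta$ is efficient and $c^T(\hat\beta-\beta)/\hat v^{1/2}\xrightarrow{D}N(0,1)$.
\end{theorem}

The next theorem shows that neither the variance $v$ nor the condition $\ell\to0$ can be improved. It holds for every design, and its estimators may use the true densities.

\begin{theorem}\label{thm2}
Suppose A1 holds. The following statements hold with positive constants $C_1$ and $C_2$ that depend only on the densities.
\begin{itemize}
\item[(a)] For every design, every estimator $\hat\theta$ and every $B>0$,
\[
\sup_\beta\E\min\Big\{\frac{(\hat\theta-c^T\beta)^2}{v},B\Big\}\ge\frac{1+C_1\ell}{1+12/B}.
\]
\item[(b)] An efficient estimator of $c^T\beta$ exists if and only if $\ell\to0$.
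\item[(c)] If each $\rho_k$ has a bounded continuous second derivative on $\mathbb R$, then for every design
\[
v(1+C_1\ell)\le\inf_{\hat\theta}\sup_\beta\E(\hat\theta-c^T\beta)^2\le v(1+C_2\ell).
\]
\end{itemize}
\end{theorem}

Thus, under Condition A, whenever a slope can be estimated efficiently with knowledge of the densities, $\hat\beta$ estimates it efficiently without that knowledge. We record two special cases, which are proved in the Appendix.

\begin{corollary}\label{cor1}
Let $K=0$ and $p\ge2$, let $X$ contain an intercept, and let $f_0$ be a non-normal density satisfying A1. Every sequence of slopes has an efficient estimator if and only if $h_{\max}\to0$. In that case $\hat\beta$ is efficient for all of them, with $v=c^T(X^TX)^{-1}c/I_0$.
\end{corollary}

For the nested error regression model, write
\[
y_{ij}=x_i^{(b)T}\beta_1+x_{ij}^{(w)T}\beta_2+\alpha_i+e_{ij},\qquad j=1,\ldots,m_i,\quad i=1,\ldots,g,
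\]
where the first element of $x_i^{(b)}$ is one. Let $I_\alpha$ and $I_e$ be the two Fisher informations. Let $\bar x_i$ be the cluster mean of $x_{ij}^{(w)}$ and $\tilde x_{ij}=x_{ij}^{(w)}-\bar x_i$. Assume that $S_b=\sum_ix_i^{(b)}x_i^{(b)T}$ and $S_w=\sum_{i,j}\tilde x_{ij}\tilde x_{ij}^T$ are nonsingular. Their dimensions may grow.

\begin{corollary}\label{cor2}
Suppose A1 holds, $m_L=\min_im_i\to\infty$, and
\begin{equation}\label{nested}
\max_ix_i^{(b)T}S_b^{-1}x_i^{(b)}\to0,\qquad
\max_{i,j}\tilde x_{ij}^TS_w^{-1}\tilde x_{ij}\to0,\qquad
\sup_{\xi\ne0}\frac{\sum_i(\bar x_i^T\xi)^2}{\xi^TS_w\xi}\to0 .
\end{equation}
For any nonzero $c_1$ and $c_2$, with the first element of $c_1$ equal to zero,
\[
\frac{c_1^T(\hat\beta_1-\beta_1)}{(c_1^TS_b^{-1}c_1/I_\alpha)^{1/2}}\qquad\text{and}\qquad
\frac{c_2^T(\hat\beta_2-\beta_2)}{(c_2^TS_w^{-1}c_2/I_e)^{1/2}}
\]
converge jointly to independent standard normal variables, and both estimators are efficient.
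\end{corollary}

\section{Discussion}\label{sec:disc}

The design conditions of Lyu and Welsh (2022), with a nonsingular limit for $S_b/g$, imply (\ref{nested}). Corollary~\ref{cor2} retains their two rates of convergence, the asymptotic independence of the between and within slopes, and the absence of any relation between $g$ and $m_L$. It divides the two variances by $\sigma_\alpha^2I_\alpha$ and $\sigma_e^2I_e$. These factors equal one under normality, equal two for Laplace distributions, and can be arbitrarily large. With centred within cluster covariates and leverages of comparable size, the corollary allows $o(g)$ between cluster covariates and $o(n)$ within cluster covariates.

Increasing cluster size is often motivated by consistent prediction of the random effects (Jiang, 1998). Theorem~\ref{thm2} shows that it also governs efficient estimation of the fixed effects. Raising $\alpha_i$ by one and lowering every $e_{ij}$ in that cluster by one leaves $y$ unchanged, so all these variables have leverage at least $1/(m_i+1)$. If the cluster sizes are bounded and neither density is normal, no estimator attains $v$.

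The theorems are not tied to a layout. The Appendix gives a bound on $\bar h$ for general designs. For example, A3 holds in a two-way crossed table with at most one observation per cell and any pattern of empty cells, provided all row and column counts diverge and $p$ is of smaller order than the numbers of rows and of columns. Given A3, the condition $\ell\to0$ holds whenever $\max_{j\in G_k}a_j^2=O(|a|^2/N_k)$ for each $k$.

Because the sequence of designs is arbitrary, Theorem~\ref{thm1} has a uniform reading. Given the densities and a tolerance, there is an $h_0>0$ such that $c^T\hat\beta\pm1.96\,\hat v^{1/2}$ has coverage within that tolerance of $95\%$ for every slope in every design satisfying A2 and $h_{\max}\le h_0$. In particular, a bias cannot build up as more clusters of a fixed large size are added.

The proof also gives information about the distributions themselves. By Lemma~\ref{lem:fix}, $\hat\varphi_k(t)$ has the same expansion to order $N_k^{-1/2}$ as the empirical characteristic function of the centred, unobserved elements of $u^{(k)}$. Uncorrected residuals do not have this property in high dimensions (Mammen, 1996).

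The results have limitations. The sequences $\omega_q$ and $\eps_q$ were chosen to simplify the proofs. They are too conservative for practical use, and we have not studied finite sample performance. The construction starts from linear predictors and uses fourth moments, so it gives no protection against gross outliers. We claim optimality of (\ref{avar}) only for slopes, and we have not shown that A3 is necessary for adaptation in every mixed model. Finally, when $\ell$ does not vanish, Theorem~\ref{thm2}(c) gives the order of the excess risk for known smooth densities, but not its exact value or the further cost of not knowing them.

\section{Proofs}\label{sec:proof}

We prove the theorems in Subsection~\ref{sec:main}, using lemmas established in Subsections~\ref{sec:pred} and~\ref{sec:score}. Throughout, $C$ denotes a constant depending only on the densities, $\|\cdot\|_2$ is the $L^2$ norm, and $O_2(b)$ is a random variable with $L^2$ norm at most $Cb$. A bar over a function of $u_j$ denotes its average over $j\in G_k$. Define
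\[
z_k(t,u)=e^{\ii tu}-\varphi_k(t)(1+\ii tu),
\]
and let $z_k^{(q)}(u)$ be the vector of its real and imaginary parts for $t\in\mathcal T_q$. For $j\in G_k$, let $\gamma_{kq}$ minimise $\E\{u_j-\gamma^Tz_k^{(q)}(u_j)\}^2+|\gamma|^2/\omega_q$. Put
\[
\tau_{kq}(u)=\gamma_{kq}^Tz_k^{(q)}(u),\qquad\tau_{k0}=0,\qquad\tau_k(u)=u-\rho_k(u)/I_k .
\]
Since $z_k(t,u)=(e^{\ii tu}-1-\ii tu)+\{1-\varphi_k(t)\}(1+\ii tu)$ and $|1-\varphi_k(t)|\le C\min(|t|,t^2)$,
\begin{equation}\label{znorm}
\|z_k(t,u_j)\|_2\le Ct^2 .
\end{equation}

\subsection{Proofs of Theorems 1 and 2}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Scale $c$ so that $|a|=1$. Then $v$ is bounded away from zero and infinity. By Lemma~\ref{lem:ridge}, with probability tending to one, $\hat\kappa$ lies in a nonrandom set of at most $3^{K+1}$ vectors which shrinks to $\kappa^*$. Hence $\hat v/v\to1$ in probability. By a union bound, it suffices to prove (\ref{rep}) with $\hat\kappa$ replaced by an arbitrary nonrandom sequence $\kappa\to\kappa^*$.

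Put $x=Z^TA(\kappa)^Tc$, so that $c^T(\hat\beta-\beta)=x^T(u-s)$. By the Gauss--Markov theorem, $x$ minimises $\sum_j\kappa_{k(j)}x_j^2$ over the affine set $\{Z^Tw:X^Tw=c\}$, and $a$ solves the same problem for $\kappa^*$. Therefore
\[
\sum_j\kappa^*_{k(j)}(x_j-a_j)^2=\sum_j\kappa^*_{k(j)}x_j^2-v=o(1).
\]
Let $x^{kq}$ be the restriction of $x$ to $\{j\in G_k:q(j)=q\}$. If $q<L$, then $h_j>\eps_{q+1}$ on this set. Since $\ell\to0$ and $|x-a|\to0$,
\begin{equation}\label{mass}
|x^{kq}|\to0\quad\text{for each fixed }q\ge0\text{ and each non-normal }f_k .
\end{equation}

We now make three replacements in
\[
x^Ts=\sum_k\sum_{q=1}^L\hat\gamma_{kq}^T\sum_jx_j^{kq}\hat z_j^{(q)} .
\]
First, Lemma~\ref{lem:proxy} and (\ref{znorm}) show that each innermost sum has expected norm at most $C\omega^4$. Since $L\le\omega$, Lemma~\ref{lem:ridge}(b) allows us to replace $\hat\gamma_{kq}$ by $\gamma_{kq}$ at a cost of $o_p(1)$. The normal factors then disappear, because $\gamma_{kq}=0$ and $\tau_k=0$ for them.

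Second, replace $\hat z_j^{(q)}$ by $z_k^{(q)}(u_j)-\bar z_k^{(q)}$. There are $\omega_q^2$ frequencies and $|\gamma_{kq}|\le C\omega_q$. By Lemma~\ref{lem:proxy}, the expected absolute error for factor $k$ is at most
\[
C\sum_{q=1}^L\omega_q^5\eps_q^{1/2}|x^{kq}| .
\]
This tends to zero by (\ref{mass}), because $\sum_q\omega_q^5\eps_q^{1/2}<\infty$. We have shown that
\[
x^Ts=\sum_k\sum_{j\in G_k}x_j\{\tau_{k,q(j)}(u_j)-\bar\tau_{k,q(j)}\}+o_p(1).
\]

Third, replace $\tau_{k,q(j)}$ by $\tau_k$. Let $\eta_k^2=\sum_{q=0}^L|x^{kq}|^2\|\tau_{kq}-\tau_k\|_2^2$, with norms in $L^2(f_k)$. This tends to zero by (\ref{mass}) and Lemma~\ref{lem:ridge}(a). The unbarred terms change by a centred variable with variance $\eta_k^2$. The barred terms change by the average over $G_k$ of the single centred function $\sum_{j\in G_k}x_j(\tau_{k,q(j)}-\tau_k)$. This function has norm at most $N_k^{1/2}\eta_k$, so its average has norm at most $\eta_k$. Finally, replacing $x$ by $a$ costs $O_2(|x-a|)$. Thus
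\[
x^T(u-s)=a^Tu-\sum_k\sum_{j\in G_k}(a_j-\bar a_k)\tau_k(u_j)+o_p(1),
\]
which is (\ref{rep}).

The sum in (\ref{rep}) has variance (\ref{avar}), because $\sum_{j\in G_k}(a_j-\bar a_k)=0$. This variance is at least $v$, since $\sigma_k^2I_k\ge1$. The normal factors contribute exactly normal terms. For the others, consider the vector $a^*$ with elements $a_j/I_{k(j)}$. We have $Za^*=V(\kappa^*)A(\kappa^*)^Tc\in\col(X)$, so $Ha^*=a^*$ and $a_j^2\le Ch_j$. Hence $a_j^4\le Ca_j^2h_j\le C\ell\to0$ uniformly over the non-normal factors. Their summands are therefore linear combinations, with uniformly vanishing coefficients, of the square integrable vectors $(\rho_k(u_j),u_j)$, which are identically distributed within each factor. Lindeberg's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Scale $c$ so that $v=1$. Then $|a|$ is bounded away from zero and infinity.

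(a) We begin with the usual reduction to equivariant estimators. Let $b(u)=(X^TX)^{-1}X^TZu$ and $\xi=\beta+b(u)$. The estimation error is
\[
T=\hat\theta\big(X\xi+Zu-Xb(u)\big)-c^T\xi+c^Tb(u).
\]
Give $\beta$ a centred spherical normal prior, independent of $u$, and let its variance tend to infinity with the design fixed. The total variation distance between the laws of $(\xi,u)$ and $(\beta,u)$ tends to zero. As the loss is bounded, it suffices to prove the bound for $T$ as a function of $u$ with $\xi$ held fixed. If $Zx=Xb$, then $b(x)=b$ and $a^Tx=c^Tb$. Hence
\begin{equation}\label{equiv}
T(u+x)=T(u)+a^Tx\qquad\text{whenever }Hx=x .
\end{equation}

Let $\rho$ be the vector with elements $\rho_{k(j)}(u_j)$. The density of $u$ has an integrable weak gradient, so its translates are differentiable in $L^1$. For bounded measurable $F$ and fixed $x$, this gives
\begin{equation}\label{ibp}
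\frac{d}{dt}\E F(u+tx)\Big|_{t=0}=\E\{F(u)\,x^T\rho\}.
\end{equation}
Choose a continuously differentiable $\Psi$ with $\Psi(t)=t$ for $t^2\le B/4$, $0\le\Psi'\le1$ and $\Psi^2\le B$. Put $W=a^{*T}\rho$, with $a^*$ as in the preceding proof. Then $\E W^2=a^Ta^*=1$. Applying (\ref{equiv}) and (\ref{ibp}) with $F=\Psi(T)$ and $x=a^*$ gives
\begin{equation}\label{first}
\E\{\Psi(T)W\}=\E\Psi'(T),\qquad\|W-\Psi(T)\|_2^2=\E\{\Psi(T)^2-2\Psi'(T)+1\}.
\end{equation}

Suppose $\ell>0$. Choose a non-normal factor $k$ for which $\lambda=\sum_{j\in G_k}a_j^2h_j$ is largest, so that $\ell\le C\lambda$. Take $\zeta$ from Lemma~\ref{lem:normal}. For each $j\in G_k$, apply (\ref{equiv}) and (\ref{ibp}) with $F=\Psi(T)\zeta(u_j)$ and $x$ the $j$th column of $H$. Multiplying by $a_j$ and summing yields $\E\{\Psi(T)U\}=\E\{\Psi'(T)R\}$, where
\[
U=\sum_{j\in G_k}a_jh_j(\zeta\rho_k-\zeta')(u_j)+\sum_{j\in G_k}\sum_{l\ne j}a_jH_{jl}\,\zeta(u_j)\rho_{k(l)}(u_l),\qquad
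R=\sum_{j\in G_k}a_j(Ha)_j\zeta(u_j).
\]
The functions $\zeta$, $\zeta\rho_k-\zeta'$ and all the scores have mean zero. The double sum is therefore uncorrelated with $W$, and its terms for different unordered pairs $\{j,l\}$ are uncorrelated with each other. Using $\sum_lH_{jl}^2=h_j$ and $(Ha)_j^2\le h_j|a|^2$, we obtain
\[
\E U^2\le C\lambda,\qquad\E R=0,\qquad\E R^2\le C\lambda,\qquad\E(WU)=\lambda/I_k .
\]
Since $\E(WU)=\E[\{W-\Psi(T)\}U]+\E[\{\Psi'(T)-1\}R]$, the Cauchy--Schwarz inequality gives
\[
C_1\ell\le\|W-\Psi(T)\|_2^2+\|1-\Psi'(T)\|_2^2 .
\]
This is trivially true if $\ell=0$. By (\ref{first}), the right side is at most
\[
\E\Psi(T)^2-1+3\Pr(T^2>B/4)\le(1+12/B)\E\min(T^2,B)-1,
\]
which proves (a).

(b) For an efficient estimator, (a) gives $1+C_1\limsup\ell\le1+12/B$ for every $B$, so $\ell\to0$. Conversely, suppose $\ell\to0$. Take any sequence $L\to\infty$, and construct $\hat\beta$ with the true $\varphi$ in place of $\hat\chi$ and $\hat\varphi$, with $\gamma_{kq}$ in place of $\hat\gamma_{kq}$, and with $\kappa^*$ in place of $\hat\kappa$. The second and third replacements in the proof of Theorem~\ref{thm1} apply with (\ref{star}) below in place of Lemma~\ref{lem:proxy}, and with no barred terms. They use only A1. Hence $c^T(\hat\beta-\beta)=W+o_p(1)$, and the same Lindeberg argument shows that $W\xrightarrow{D}N(0,1)$.

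(c) The lower bound follows by letting $B\to\infty$ in (a). For the upper bound, use $c^TA(\kappa^*)(y-Zs)$ with $s_j=\tau_{k(j)}(r_j)-\E\tau_{k(j)}(r_j)$ if $h_j\le\eps_1$ and $s_j=0$ otherwise. Its error $T$ satisfies (\ref{equiv}), and
\[
T-W=\sum_ja_j\{\tau_{k(j)}(u_j)-s_j\}
\]
has mean zero. Normal factors contribute nothing. The terms with $h_j>\eps_1$ are independent and have total variance at most $C\ell$. Integration by parts gives $\E\tau_k'(u_j)=0$, so Lemma~\ref{lem:var} gives the same bound for the remaining terms. Letting $B\to\infty$ in (\ref{first}) shows that $\E T^2=1+\|T-W\|_2^2\le1+C_2\ell$.
\end{proof}

\subsection{Lemmas for the predictors $r_j$}\label{sec:pred}

Set $d_{jl}=0$ when $h_j>\eps_1$. Both $H$ and its diagonal part lie between zero and the identity, so their difference has operator norm at most one. It follows that $D=(d_{jl})$ satisfies
\begin{equation}\label{dbounds}
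\|D\|_{\rm op}\le2,\qquad\sum_jd_{jl}^2\le4,\qquad\sum_ld_{jl}^2\le2h_j .
\end{equation}
Under A2, the indicator $\mathbf 1_k$ of $G_k$ satisfies $H\mathbf 1_k=\mathbf 1_k$, so $h_j\ge1/N_k$ on $G_k$. Together with Markov's inequality, this gives
\begin{equation}\label{sizes}
N_k^{-1}\le\bar h\le\eps^2,\qquad N_k-n_k\le\eps N_k .
\end{equation}
We also use the fact that $\omega_q^2\eps_q^{1/2}$ is bounded in $q$. Bounds stated under Condition A hold for all designs sufficiently far along the sequence.

\begin{lemma}\label{lem:var}
Suppose A1 holds. Let $x$ be nonrandom and supported on $\{j\in G_k:h_j\le\eps_1\}$, and put $\lambda=\sum_jx_j^2h_j$. Let $\psi:\mathbb R\to\mathbb C$ be twice continuously differentiable with $|\psi''|\le1$, and put $\mu=\int\psi'f_k$. Then
\[
\var\Big[\sum_jx_j\{\psi(r_j)-\psi(u_j)-\mu\delta_j\}\Big]\le C\lambda .
\]
In particular, for all real $t$,
\begin{equation}\label{star}
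\sum_jx_j\big[e^{\ii tr_j}-\varphi_k(t)\{P_j(t;\varphi)+\ii tr_j\}\big]=\sum_jx_jz_k(t,u_j)+O_2(t^2\lambda^{1/2}).
\end{equation}
\end{lemma}

\begin{proof}
Call the first sum $F$, and let $F_l$ be its value when $u_l$ is set to zero. As $F_l$ does not depend on $u_l$, the Efron--Stein inequality gives $\var F\le\sum_l\E|F-F_l|^2$ (Boucheron, Lugosi and Massart, 2013, Theorem 3.1). The term $j=l$ contributes
\[
x_l\{\psi(u_l+\delta_l)-\psi(u_l)-\psi(\delta_l)+\psi(0)\}
\]
to $F-F_l$, and this has modulus at most $|x_lu_l\delta_l|$. Taylor expansion of the other terms gives
\[
|F-F_l|\le|x_lu_l\delta_l|+|u_lA_l|+u_l^2B_l,
\]
where
\[
A_l=\sum_jx_jd_{jl}\{\psi'(r_j-d_{jl}u_l)-\mu\},\qquad B_l=\sum_j|x_j|d_{jl}^2 .
\]
Both $\delta_l$ and $A_l$ are independent of $u_l$, and $\E u_l^4\le C$. It therefore suffices to bound $\sum_lx_l^2\E\delta_l^2$, $\sum_lB_l^2$ and $\sum_l\E|A_l|^2$ by $C\lambda$. The first bound is immediate from (\ref{dbounds}). For the second,
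\[
\sum_lB_l^2\le\sum_l\Big(\sum_jd_{jl}^2\Big)\Big(\sum_jx_j^2d_{jl}^2\Big)\le8\lambda .
\]
For the third, use
\[
|A_l|\le\Big|\sum_jx_jd_{jl}\{\psi'(u_j)-\mu\}\Big|+\Big|\sum_jx_jd_{jl}\{\psi'(r_j)-\psi'(u_j)\}\Big|+|u_l|B_l .
\]
Square each term, take expectations and sum over $l$. By independence, the first term gives at most $\sigma_k^2\sum_{j,l}x_j^2d_{jl}^2\le C\lambda$. The second gives at most $\|D\|_{\rm op}^2\sum_jx_j^2\E\delta_j^2\le C\lambda$, and the last at most $C\sum_lB_l^2\le C\lambda$.

For $t\ne0$, (\ref{star}) follows by taking $\psi(u)=e^{\ii tu}/t^2$ and evaluating $\E F$ by (\ref{cf}). For $t=0$, both sums vanish.
\end{proof}

\begin{lemma}\label{lem:fix}
Suppose Condition A holds. The equations in Step 1 have a unique solution $\hat\chi\in\mathcal C$. For $|t|\le\omega$,
\begin{equation}\label{phiexp}
\hat\varphi_k(t)-\varphi_k(t)=\bar z_k(t)+O_2(t^2\eps^{1/2}N_k^{-1/2})=O_2(t^2N_k^{-1/2}).
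\end{equation}
Moreover, if $x$ is nonrandom and supported on $\{j:h_j\le\eta\}$, where $\eta\le\eps_1$, then
\begin{equation}\label{Pexp}
\sum_jx_j\{P_j(t;\hat\chi)-P_j(t;\varphi)\}=O_2(t^2\eta^{1/2}|x|).
\end{equation}
\end{lemma}

\begin{proof}
The set $\mathcal C$ is complete for the metric $\max_k\sup_{t\ne0}|\chi_k(t)-\tilde\chi_k(t)|/t^2$. Its members are bounded by one, so
\begin{equation}\label{prod}
|P_j(t;\chi)-P_j(t;\tilde\chi)|\le\sum_l|\chi_{k(l)}(td_{jl})-\tilde\chi_{k(l)}(td_{jl})| .
\end{equation}
Taking $\tilde\chi\equiv1$ shows that $|1-P_j(t;\chi)|\le2\omega^3\eps$ for $j\in G_k^\circ$. Since $\Pi_t$ does not increase distances, the map in Step 1 has Lipschitz constant at most $2(\omega^3+1)\eps$, which is less than one for $L\ge3$. It therefore has a unique fixed point, which is measurable as a limit of iterates.

Once $\omega\ge\max_k\sigma_k^2/2$, we have $\varphi\in\mathcal C$. Define the finite number
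\[
\mathcal E=\max_k\sup_{0<|t|\le\omega}N_k^{1/2}\|\hat\chi_k(t)-\varphi_k(t)\|_2/t^2 .
\]
The supremum is outside the expectation. This is enough because the arguments $td_{jl}$ in (\ref{prod}) are nonrandom. Put $w_{jk}=\sum_{l\in G_k}d_{jl}^2$. By (\ref{dbounds}), $w_{jk}\le2\eta$ on the support of $x$, and $\sum_jw_{jk}\le4N_k$. Hence $\sum_j|x_j|w_{jk}\le|x|(8\eta N_k)^{1/2}$. By (\ref{prod}) and Minkowski's inequality, the left side of (\ref{Pexp}) has $L^2$ norm at most
\begin{equation}\label{PE}
\mathcal Et^2\sum_kN_k^{-1/2}\sum_j|x_j|w_{jk}\le C\mathcal Et^2\eta^{1/2}|x| .
\end{equation}
The factor sizes cancel here, which is why no relation between them is needed.

It remains to expand $\hat\varphi_k$ and bound $\mathcal E$. Let $P^\circ(\chi)$, $r^\circ$ and $z^\circ$ be the averages of $P_j(t;\chi)$, $r_j$ and $z_k(t,u_j)$ over $G_k^\circ$, and suppress the argument $t$. The definition of $\hat\varphi_k$ and (\ref{star}), with weights $1/n_k$ on $G_k^\circ$, give
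\begin{align*}
\hat\varphi_k-\varphi_k={}&z^\circ+\ii t(\varphi_k-1)r^\circ+(\hat\chi_k-\varphi_k)\{1-P^\circ(\varphi)\}\\
&+\hat\chi_k\{P^\circ(\varphi)-P^\circ(\hat\chi)\}+O_2(t^2\eps^{1/2}N_k^{-1/2}).
\end{align*}
By (\ref{znorm}) and (\ref{sizes}), $\|z^\circ-\bar z_k\|_2^2\le Ct^4(n_k^{-1}-N_k^{-1})\le Ct^4\eps/N_k$.

For the second term, $M\mathbf 1_k=0$ gives $n_kr^\circ=\xi^TMu$, where $\xi_j=h_j/(1-h_j)$ on $G_k^\circ$, $\xi_j=-1$ on $G_k\setminus G_k^\circ$, and $\xi_j=0$ elsewhere. Thus $|\xi|^2\le C\eps N_k$ and $r^\circ=O_2(\eps^{1/2}N_k^{-1/2})$. Also, $|t(\varphi_k-1)|\le Ct^2$.

For the third term, $|1-P^\circ(\varphi)|\le C\omega^2\eps\le C\eps^{1/2}$. The fourth is bounded by (\ref{PE}). Altogether,
\[
\hat\varphi_k-\varphi_k=\bar z_k+O_2\{(1+\mathcal E)t^2\eps^{1/2}N_k^{-1/2}\}.
\]
Now $|\hat\chi_k-\varphi_k|\le|\hat\varphi_k-\varphi_k|$, because $\hat\chi_k=\Pi_t\hat\varphi_k$ and $\varphi_k\in\Delta_t$. With (\ref{znorm}), this gives $\mathcal E\le C+C(1+\mathcal E)\eps^{1/2}$. Since $\eps\to0$, we have $\mathcal E\le C$ eventually, and both assertions follow.
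\end{proof}

\begin{lemma}\label{lem:proxy}
Suppose Condition A holds. Let $1\le q\le L$ and $|t|\le\omega_q$, and let $x$ be nonrandom and supported on $\{j\in G_k:h_j\le\eps_q\}$. Then
\[
\E\Big|\sum_jx_j\{\hat z_j(t)-z_k(t,u_j)+\bar z_k(t)\}\Big|\le C\omega_q^2\eps_q^{1/2}|x| .
\]
\end{lemma}

\begin{proof}
The sum $\sum_jx_j\hat z_j(t)$ equals the left side of (\ref{star}) minus
\[
(\hat\varphi_k-\varphi_k)\sum_jx_j+(\hat\varphi_k-\varphi_k)\sum_jx_j\{P_j(t;\varphi)-1+\ii tr_j\}+\hat\varphi_k\sum_jx_j\{P_j(t;\hat\chi)-P_j(t;\varphi)\}.
\]
The remainder in (\ref{star}) is of the required size. Since $\sum_j|x_j|\le N_k^{1/2}|x|$, (\ref{phiexp}) shows that the first term above is $\bar z_k(t)\sum_jx_j+O_2(\omega_q^2\eps^{1/2}|x|)$.

In the second term, $|P_j(t;\varphi)-1|\le C\omega_q^2\eps_q$ and $\sum_jx_jr_j=O_2(|x|)$ by (\ref{dbounds}). By (\ref{phiexp}) and the Cauchy--Schwarz inequality, its expected modulus is at most $C(\omega_q^4\eps_q+\omega_q^3N_k^{-1/2})|x|$. This is of the required size because $N_k^{-1/2}\le\eps_q$. For the third term, combine (\ref{Pexp}) with $\|\hat\varphi_k\|_2\le1+C\omega^2\eps\le C$.
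\end{proof}

\subsection{Lemmas for the score functions $\rho_k$}\label{sec:score}

In this subsection $u$ denotes a scalar variable with density $f_k$. Under A1, integration by parts gives $\E\{\psi(u)\rho_k(u)\}=\E\psi'(u)$ for Lipschitz $\psi$. In particular, $\rho_k$ is orthogonal in $L^2(f_k)$ to the constants, to $\tau_k$ and to every $z_k(t,\cdot)$.

\begin{lemma}\label{lem:ridge}
(a) Under A1, $|\gamma_{kq}|^2\le\omega_q\sigma_k^2$, and $\gamma_{kq}=0$ if $f_k$ is normal. As $q\to\infty$, $\|\tau_{kq}-\tau_k\|_2\to0$ and $\E\{u-\tau_{kq}(u)\}^2\to1/I_k$.

(b) Under Condition A, both $\max_{q\le L}|\hat\gamma_{kq}-\gamma_{kq}|$ and $\tilde\kappa_k-\E\{u-\tau_{kL}(u)\}^2$ are $o_p(\omega^{-\nu})$ for every fixed $\nu$.
\end{lemma}

\begin{proof}
(a) Comparison with $\gamma=0$ gives the bound on $\gamma_{kq}$. If $f_k$ is normal, then $u=\sigma_k^2\rho_k(u)$ is orthogonal to $z_k^{(q)}$, so $\gamma_{kq}=0$. In general, the orthogonality noted above gives
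\begin{equation}\label{pyth}
\E\{u-\gamma^Tz_k^{(q)}(u)\}^2=1/I_k+\|\tau_k-\gamma^Tz_k^{(q)}\|_2^2 .
\end{equation}
Trigonometric polynomials with dyadic rational frequencies are dense in $L^2(f_k)$. Indeed, if $F$ is orthogonal to all of them, the continuous Fourier transform of $Ff_k$ vanishes on a dense set. Choose real such polynomials $\psi$ converging to $-\rho_k/I_k$. Then $\E\psi\to0$ and $\E\psi'=\E(\psi\rho_k)\to-1$, so $\psi(u)-\E\psi-u\E\psi'$ converges to $\tau_k(u)$. Each of these functions has the form $\gamma^Tz_k^{(q)}$ for all large $q$, with $|\gamma|$ independent of $q$, because the sets $\mathcal T_q$ are nested. Its penalty therefore tends to zero. The two limits follow from (\ref{pyth}) and the definition of $\gamma_{kq}$.

(b) Call a quantity \emph{small} if it is $O_p(\omega^\nu\eps^{1/2})$ for some fixed $\nu$. Since $\eps=e^{-\omega}$, it suffices to show that both quantities are small. For $j\in G_k^\circ$ and $t\in\mathcal T_L$,
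\[
|\hat z_j(t)-z_k(t,u_j)|\le2\omega|\delta_j|+2\omega^3\eps+|\hat\varphi_k(t)-\varphi_k(t)|(1+\omega|r_j|).
\]
We have $\E\delta_j^2\le C\eps$, and there are $\omega^2$ frequencies. By (\ref{sizes}) and (\ref{phiexp}), the root mean square over $G_k^\circ$ of the difference between $(r_j,\hat z_j^{(L)})$ and $(u_j,z_k^{(L)}(u_j))$ is small. The latter vectors are independent and identically distributed, with entries bounded by $C\omega(1+|u_j|)$. By the fourth moment assumption and (\ref{sizes}), their sample second moment matrix differs from its expectation by a small matrix. Hence the sample second moment matrix of $(r_j,\hat z_j^{(L)})$ also differs from that expectation by a small matrix.

The ridge regressions for all $q\le L$ use submatrices of these matrices, and every inverse involved has norm at most $\omega$. It follows that $\max_q|\hat\gamma_{kq}-\gamma_{kq}|$ is small. Finally, $\tilde\kappa_k$ is the quadratic form of the sample matrix at $(1,-\hat\gamma_{kL})$, so it differs from its population version by a small quantity.
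\end{proof}

\begin{lemma}\label{lem:normal}
Suppose A1 holds and $f_k$ is not normal. There is a bounded smooth $\zeta$ with bounded derivative such that $\E\zeta(u)=0$ and $\E\{\zeta(u)\rho_k(u)^2-\zeta'(u)\rho_k(u)\}=1$.
\end{lemma}

\begin{proof}
Otherwise the last expectation vanishes for $\zeta=\psi-\E\psi$, for every smooth $\psi$ with compact support. This says that $\int\psi(\rho_k^2-I_k)f_k+\int\psi'f_k'=0$, so $f_k''=(\rho_k^2-I_k)f_k$ in the sense of distributions. The right side is integrable, so $f_k'$ has an absolutely continuous version. On each component interval of $\{f_k>0\}$ we then have $(\log f_k)''=-I_k$. The exponential of a quadratic cannot tend to zero at a finite endpoint. By continuity of $f_k$, the interval is the whole line, and $f_k$ is normal.
\end{proof}

\appendix
\section{Appendix: Leverages in particular designs}

We use two descriptions of $h_j$. It is the maximum of $x_j^2$ over unit vectors $x$ with $Zx\in\col(X)$. It is also the squared distance from the $j$th coordinate vector to $\{Z^Tw:X^Tw=0\}$.

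\begin{proof}[Proof of Corollary~\ref{cor1}]
Sufficiency follows from Theorem~\ref{thm1}. For necessity, choose $j$ with $h_j=h_{\max}$, so that $h_j\ge p/n\ge2/n$. Let $a$ be the $j$th column of $H-\mathbf 1\mathbf 1^T/n$ and put $c=X^Ta$. Then $c^T\beta$ is a slope with weight vector $a$, and $a_j=|a|^2=h_j-1/n$. Hence $\ell\ge h_j(h_j-1/n)\ge h_{\max}^2/2$, and Theorem~\ref{thm2}(b) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
Consider a unit vector with elements $\lambda_i$ in the positions of the effects and $\lambda_{ij}$ in the positions of the errors, and suppose that $\lambda_i+\lambda_{ij}=x_i^{(b)T}\xi_1+x_{ij}^{(w)T}\xi_2$. Let $\bar\lambda_i$ be the cluster mean of the $\lambda_{ij}$, so that $\sum_i\bar\lambda_i^2\le1/m_L$. Then
\[
\lambda_{ij}-\bar\lambda_i=\tilde x_{ij}^T\xi_2,\qquad\lambda_i=x_i^{(b)T}\xi_1+(\bar x_i^T\xi_2-\bar\lambda_i).
\]
The first identity gives $\xi_2^TS_w\xi_2\le1$, so $\max|\lambda_{ij}|=o(1)$ by (\ref{nested}). The terms in parentheses then form a vector of norm $o(1)$. Hence $\xi_1^TS_b\xi_1\le1+o(1)$ and $\max|\lambda_i|=o(1)$. These bounds are uniform over the unit vectors considered, so $h_{\max}\to0$. Moreover, uniformly in $\xi=(\xi_1^T,\xi_2^T)^T$,
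\begin{align*}
\xi^TX^TV(\kappa^*)^{-1}X\xi&=\sum_i\frac{(x_i^{(b)T}\xi_1+\bar x_i^T\xi_2)^2}{1/I_\alpha+1/(m_iI_e)}+I_e\,\xi_2^TS_w\xi_2\\
&=\{1+o(1)\}(I_\alpha\,\xi_1^TS_b\xi_1+I_e\,\xi_2^TS_w\xi_2).
\end{align*}
The result follows from Theorem~\ref{thm1} and the Cram\'er--Wold device.
\end{proof}

To check A3 in other designs, suppose that $RZ_k$ is the identity for some matrix $R$, and let $\mathcal J$ be a set of factors other than $k$. Let $Q$ be the orthogonal projector onto the orthogonal complement of the columns of $RX$ and $RZ_l$, $l\in\mathcal J$. Taking $w$ to be the successive columns of $R^TQ$ in the second description of $h_j$ gives
\[
\sum_{j\in G_k}h_j\le\operatorname{rank}\big(R[X,\ Z_l:l\in\mathcal J]\big)+\sum_{l\notin\mathcal J,\ l\ne k}\|RZ_l\|_F^2,
\]
where $\|\cdot\|_F$ is the Frobenius norm. For the errors, taking $\mathcal J=\{1,\ldots,K\}$ gives the bound $p+N_1+\cdots+N_K$. For the rows of a two-way table with at most one observation per cell and row counts $m_i$, let $R$ form row means and let $\mathcal J$ be empty. The bound is then at most $p+2\sum_im_i^{-1}$, and columns are treated in the same way. This proves the claim about crossed tables in Section~\ref{sec:disc}.

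\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}\small
\item Bean, D., Bickel, P.J., El Karoui, N. and Yu, B. (2013). Optimal M-estimation in high-dimensional regression. \emph{Proc. Natl. Acad. Sci.} 110, 14563--14568.
\item Beyhum, J., Dhaene, G., Pakel, C. and Weidner, M. (2026). Approximate operator inversion for average effects in nonlinear panel models. arXiv:2605.05037.
\item Bickel, P.J. (1982). On adaptive estimation. \emph{Ann. Statist.} 10, 647--671.
\item Bonhomme, S., Jochmans, K. and Weidner, M. (2026). A Neyman-orthogonalization approach to the incidental parameter problem in likelihood models. arXiv:2412.10304.
\item Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.
\item Feuerverger, A. and McDunnough, P. (1981). On the efficiency of empirical characteristic function procedures. \emph{J. R. Statist. Soc. B} 43, 20--27.
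\item Gao, Z., Mo, H. and Lyu, Z. (2026). Asymptotic theory for restricted maximum likelihood estimators in generalized linear mixed models. arXiv:2609.13862.
\item Hall, P. and Yao, Q. (2003). Inference in components of variance models with low replication. \emph{Ann. Statist.} 31, 414--441.
\item Horowitz, J.L. and Markatou, M. (1996). Semiparametric estimation of regression models for panel data. \emph{Rev. Econ. Stud.} 63, 145--168.
\item Huber, P.J. (1973). Robust regression: asymptotics, conjectures and Monte Carlo. \emph{Ann. Statist.} 1, 799--821.
\item Im, K.S. and Schmidt, P. (2008). More efficient estimation under non-normality when higher moments do not depend on the regressors, using residual augmented least squares. \emph{J. Econometrics} 144, 219--233.
\item Jiang, J. (1996). REML estimation: asymptotic behavior and related topics. \emph{Ann. Statist.} 24, 255--286.
\item Jiang, J. (1998). Asymptotic properties of the empirical BLUP and BLUE in mixed linear models. \emph{Statist. Sinica} 8, 861--885.
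\item Jiang, J., Wand, M.P. and Ghosh, S. (2024). Precise asymptotics for linear mixed models with crossed random effects. arXiv:2409.05066.
\item Lei, L., Bickel, P.J. and El Karoui, N. (2018). Asymptotics for high dimensional regression M-estimates: fixed design results. \emph{Probab. Theory Related Fields} 172, 983--1079.
\item Lyu, Z., Sisson, S.A. and Welsh, A.H. (2024). Increasing dimension asymptotics for two-way crossed mixed effect models. \emph{Ann. Statist.} 52, 2956--2978.
\item Lyu, Z. and Welsh, A.H. (2022). Increasing cluster size asymptotics for nested error regression models. \emph{J. Statist. Plann. Inference} 217, 52--68. arXiv:2101.08951.
\item Mammen, E. (1989). Asymptotics with increasing dimension for robust regression with applications to the bootstrap. \emph{Ann. Statist.} 17, 382--400.
\item Mammen, E. (1996). Empirical process of residuals for high-dimensional linear models. \emph{Ann. Statist.} 24, 307--335.
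\item Newey, W.K. (1988). Adaptive estimation of regression models via moment restrictions. \emph{J. Econometrics} 38, 301--339.
\item Park, B.U. and Simar, L. (1994). Efficient semiparametric estimation in a stochastic frontier model. \emph{J. Amer. Statist. Assoc.} 89, 929--936.
\item Portnoy, S. (1985). Asymptotic behavior of M-estimators of $p$ regression parameters when $p^2/n$ is large. II. Normal approximation. \emph{Ann. Statist.} 13, 1403--1417.
\item Stein, C. (1956). Efficient nonparametric testing and estimation. \emph{Proc. Third Berkeley Symp.} 1, 187--195.
\item Stone, C.J. (1975). Adaptive maximum likelihood estimators of a location parameter. \emph{Ann. Statist.} 3, 267--284.
\item Welsh, A.H. (1989). On M-processes and M-estimation. \emph{Ann. Statist.} 17, 337--361.
\item Zamir, R. (1998). A proof of the Fisher information inequality via a data processing argument. \emph{IEEE Trans. Inform. Theory} 44, 1246--1250.
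\end{list}

\end{document}
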